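\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb Z}

\title{Packing Copies of a Tree into a Complete Bipartite Graph:\\ Wang's Conjecture up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $C$ such that, for all $n$ and $k$, any tree on $n$ vertices has $k$ edge-disjoint copies in some complete bipartite graph on $n+k+C$ vertices. This confirms, up to the additive constant, a conjecture of Wang from 2009, according to which $n+k-1$ vertices suffice. We obtain the conjectured bound exactly if $k$ is large and both bipartition classes of the tree have at least $k$ vertices. Neither result restricts the degrees of the tree.
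\end{abstract}

\section{Introduction}

A complete bipartite graph that contains $k<n$ edge-disjoint copies of the star on $n$ vertices has order at least $n+k-1$. Indeed, if its order is below $2n-2$, then the larger side has at least $n-1$ vertices, and the $k$ centres are distinct vertices of the smaller side. Wang suggested that no tree needs more room than this.

\begin{conjecture}[Wang~\cite{Wang}]\label{conj}
For every tree $T$ on $n$ vertices and every $k\ge 2$, some complete bipartite graph on $n+k-1$ vertices contains $k$ edge-disjoint copies of $T$.
\end{conjecture}

The conjecture is known for $k\le 3$ (see~\cite{Wang}), and Pu, Tang and Gao~\cite{PTG} proved it for $k=4$. For general $k$, a weaker bound was given by Peng and Wang~\cite{PW}.

If $k$ is comparable to $n$, the conjecture asks for very dense packings. For a tree with $m$ edges and $k=m$, the only possible host is $K_{m,m}$, and all of its edges have to be used. So Conjecture~\ref{conj} contains the conjecture of Graham and H\"aggkvist (see~\cite{Hag}) that every tree with $m$ edges decomposes $K_{m,m}$. Drmota and Llad\'o~\cite{DL} showed that almost every such tree decomposes $K_{2m,2m}$, and a proof for $K_{m,m}$ is claimed in the preprint~\cite{CCG}. Packings of different trees into complete bipartite graphs are studied in~\cite{FNSS,HBK,Yus}.

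More is known if the host is a complete graph. Ringel's conjecture was proved for large trees by Montgomery, Pokrovskiy and Sudakov~\cite{MPS} and by Keevash and Staden~\cite{KS}, and Janzer and Montgomery~\cite{JM} packed linearly many of the largest trees in the tree packing conjecture. In the first of these problems there are no spare edges, and in the second there are hardly any spare vertices. Conjecture~\ref{conj} presents both difficulties, depending on $k$ and on the shape of the tree.

We show that Conjecture~\ref{conj} is true in its whole range, up to an additive constant.

\begin{theorem}\label{main}
There is a constant $C$ such that for all $n,k\in\mathbb N$ and every tree $T$ on $n$ vertices, some complete bipartite graph on $n+k+C$ vertices contains $k$ edge-disjoint copies of $T$.
\end{theorem}

The constant is only needed when $k$ is bounded or exceeds the size of the smaller bipartition class.

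\begin{theorem}\label{exact}
There are $\delta>0$ and $k_0\in\mathbb N$ such that Conjecture~\ref{conj} holds whenever $k\ge k_0$ and both bipartition classes of $T$ have at least $(1-\delta)k$ vertices.
\end{theorem}

Our proof also shows that $m$ copies of any tree with $m$ edges fit edge-disjointly into $K_{m+C,m+C}$ (see Lemma~\ref{small}). We do not prove Conjecture~\ref{conj} itself: what remains is to replace $C$ by $-1$.

In the next section we deduce both theorems from four lemmas. Section~\ref{tools} contains an overview and some tools, and each of the last four sections proves one of the lemmas.

\section{Proof of Theorems~\ref{main} and~\ref{exact}}

From now on, $T$ is a tree on $n\ge3$ vertices with bipartition classes $A$ and $B$, of sizes $a$ and $b$. A \emph{$k$-packing} of $T$ consists of $k$ embeddings $\varphi_i$ of $T$, called \emph{copies}, into the complete bipartite graph with sides $X$ and $Y$, such that each copy maps $A$ to $X$ and $B$ to $Y$, and no edge is used twice. Its \emph{order} is $|X|+|Y|$.

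Our first lemma treats trees with one small class. It is the only one of the four that loses a constant.

\begin{lemma}\label{small}
For every $\delta>0$ there is a $C_\delta$ such that if $b\le a$ and $b\le(1-\delta)k$, then $T$ has a $k$-packing with $|X|\le n+C_\delta$ and $|Y|\le k+C_\delta$.
\end{lemma}

The next two lemmas distinguish trees by their numbers of non-leaves.

\begin{lemma}\label{few}
Let $k$ be sufficiently large. If $a,b\ge(1-10^{-4})k$, and one of the classes has at most $k/10^4$ non-leaves, then $T$ has a $k$-packing of order at most $n+k-1$.
\end{lemma}

\begin{lemma}\label{many}
There is a $\delta>0$ such that the following holds for all sufficiently large $k$. If $b\le a$ and $(1-\delta)k\le b\le10^{10}k$, and each class has at least $k/10^4$ non-leaves, then $T$ has a $k$-packing of order at most $n+k-1$.
\end{lemma}

The last lemma is valid for every $k$.

\begin{lemma}\label{large}
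If $a,b\ge10^{10}k$, then $T$ has a $k$-packing of order at most $n+k-1$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{exact}]
Trees with at most two vertices are trivial. Name the classes so that $b\le a$, and let $\delta$ be the minimum of $10^{-4}$ and the constant from Lemma~\ref{many}. If $k$ is large and $b\ge(1-\delta)k$, then one of Lemmas~\ref{few}, \ref{many} and~\ref{large} applies. This proves Theorem~\ref{exact}.

For Theorem~\ref{main}, replace $k$ by $\max\{k,k_0\}$. Then use Theorem~\ref{exact} if $b\ge(1-\delta)k$, and Lemma~\ref{small} otherwise.
\end{proof}

\section{Overview and tools}\label{tools}

\subsection{Idea of the proofs}

We label $B$ with elements of a cyclic group $Y$, and obtain the images of $B$ in the different copies by shifting the labels, as in Rosa's work on graph labellings~\cite{Rosa}. The side $X$ is then built piece by piece. The non-leaves of $A$ are put on separate sets of host vertices, which we call zones. The leaves of $A$ are kept back, and absorb the space that remains in the zones. Finishing an embedding by matching reserved leaves is a well-known device, see for instance~\cite{MPS,RS}. Here we need it for all copies at once, and so we use edge-colouring theorems in place of a single matching.

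For Lemma~\ref{small} we take $|Y|=k$, and choose the labels so that the leaves can use up all remaining edges at every zone but one. For Lemma~\ref{few} we decompose $K_{k,k}$ into copies of a subtree, and then spend one host vertex on each further vertex of $T$. For Lemma~\ref{many} an approximate packing is enough, because the many non-leaves let us save a linear number of host vertices. For Lemma~\ref{large} we mainly rely on breadth-first orders.

\subsection{Notation}

We write $[x,y)$ for the set of integers $z$ with $x\le z<y$. An \emph{arc} of $\Z_t$ is a set of cyclically consecutive elements. Let $A^\circ$ be the set of non-leaves in $A$, and let $\ell=a-|A^\circ|$. For $v\in B$, let $\ell(v)$ be the number of leaves adjacent to $v$, and set $\ell(S)=\sum_{v\in S}\ell(v)$. Counting edges gives
\begin{equation}\label{deg}
\sum_{u\in A^\circ}(d(u)-1)=b-1,\qquad\text{and so}\qquad\sum_{u\in A^\circ}d(u)\le2b.
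\end{equation}
It follows that
\begin{equation}\label{leafcount}
\ell\ \ge\ \sum_{u\in A^\circ}(d(u)-2)\qquad\text{if }b\le a.
\end{equation}

Unless we say otherwise, $T$ is rooted at a vertex of $B$. Rooted trees carry a \emph{breadth-first order}: vertices are sorted by depth, and vertices of the same depth are sorted according to the order of their parents.

Packings are constructed in steps, during which new vertices may be added to $X$ and $Y$. A vertex of $T$ is \emph{spread} if its $k$ images are distinct.

\subsection{Auxiliary results}

Consider a partial packing, and call a vertex of $A$ \emph{pendant} if it has exactly one neighbour in the part of $T$ placed so far. The following lemma also holds with the two sides exchanged.

\begin{lemma}\label{leaves}
\begin{enumerate}[(i)]
\item Suppose that at most $r$ pendant vertices are to be added to each copy. Let the \emph{load} of $y\in Y$ be the number of pairs $(i,w)$ such that $w$ is to be added to copy $i$, and $\varphi_i$ maps the neighbour of $w$ to $y$. If all loads are at most $r$, then this can be done using $r$ new vertices of $X$.
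\item Let $\Lambda$ be a set of unplaced pendant vertices with spread neighbours, and let $Z\subseteq X$. Suppose that for each copy $i$ and each $w\in\Lambda$, with neighbour $v$, there are at least $|\Lambda|$ vertices $x\in Z$ such that copy $i$ does not use $x$ and no copy uses the edge $x\varphi_i(v)$. Then $\Lambda$ can be placed in $Z$ in all copies.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a bipartite multigraph between the set of copies and $Y$, with an edge from $i$ to $\varphi_i(v)$ for each vertex with neighbour $v$ that is to be added to copy $i$. We need a proper edge-colouring of this multigraph with suitable vertices of $X$. In (i) the maximum degree is at most $r$, and we use K\H onig's theorem. In (ii) it is at most $|\Lambda|$, and we use Galvin's theorem~\cite{Gal} that the list chromatic index of a bipartite multigraph equals its maximum degree.
\end{proof}

In particular, a pendant vertex with a spread neighbour can be placed, in all copies, on a single new vertex.

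Suppose $B$ has been placed, and let $u\in A$. Two copies $i,i'$ \emph{conflict at $u$} if $\varphi_i(N(u))\cap\varphi_{i'}(N(u))\ne\emptyset$. Given a partition of the copies into $z$ conflict-free classes, some possibly empty, we can place $u$ on $z$ new vertices, one for each class. We call these vertices a \emph{zone} for $u$. If $S\subseteq\Z_t$ is the union of at most $c$ arcs, then $|S-S|\le2c|S|$. Hence, if $S$ is not empty,
\begin{equation}\label{arcs}
\text{$S$ meets $S+x$ for fewer than $2c|S|$ non-zero $x\in\Z_t$.}
\end{equation}
Together with greedy colouring, this bounds the size of a zone. For a sharper bound we have the next lemma.

\begin{lemma}\label{circle}
For $1\le e\le t$, the group $\Z_t$ can be partitioned into $\lceil t/\lfloor t/e\rfloor\rceil\le2e$ classes such that no arc of $e$ elements meets a class twice.
\end{lemma}

\begin{proof}
Cut $\Z_t$ into $\lfloor t/e\rfloor$ arcs of sizes as equal as possible, and let the $j$th class consist of the $j$th elements of these arcs.
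\end{proof}

We use the inequalities of Azuma and McDiarmid (see~\cite{McD}), and the following theorem of Pippenger and Spencer~\cite{PS}, in the form given by Kahn~\cite{Kahn}.

\begin{theorem}\label{PS}
For all $r$ and $\eta>0$ there is a $\gamma>0$ such that the following holds for all $\Delta\ge1/\gamma$. If a hypergraph, possibly with multiple edges, has edges of size at most $r$, degrees at most $\Delta$ and codegrees at most $\gamma\Delta$, then its edges can be partitioned into at most $(1+\eta)\Delta$ matchings.
\end{theorem}

\section{The proof of Lemma~\ref{small}}

\paragraph{Setting up the constants.}
Choose an even integer $L\ge2000$ and integers $M$ and $D$ with
$$\theta:=\frac1D\ll\frac1M\ll\frac1L\ll\delta,$$
and set $N=(D!)^L$. We may increase $k$ by a bounded amount, and so we assume that $k$ is large and divisible by $LMN$. Put $\kappa=k/M$ and $\lambda=\kappa/L$. We will find a packing with $Y=\Z_k$ and $|X|\le n+O(D)$.

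Call $u\in A^\circ$ \emph{small} if $d(u)\le D$, and \emph{large} otherwise. By~\eqref{deg}, the number $\nu$ of large vertices is at most $\theta k$. If the large vertices of degree at most $\theta k$ have total degree at least $D^2$, we call them \emph{medium}. Otherwise, no vertex is medium. Let $\alpha$ be the total degree of the medium vertices, and let $U_0$ be the set of the other large vertices. Then $|U_0|\le3D$, and $\nu\le4\theta\alpha$ if $\alpha>0$.

\paragraph{Grouping the medium vertices.}
We partition the medium vertices into sets $U_1,\dots,U_r$, and write $e_j$ for the total degree of $U_j$, for $0\le j\le r$. As long as the remaining total degree is at least $\kappa+\lambda$, we split off a set with $\kappa-\theta k<e_j\le\kappa$. Then, as long as it exceeds $2\lambda$, we split off a set with $\lambda-\theta k<e_j\le\lambda$. What remains is $U_r$. So
\begin{equation}\label{r}
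r\le\alpha/\kappa+3L\le2M\qquad\text{and}\qquad e_0+\alpha\le b+\nu.
\end{equation}
For $j\ge1$ let $z_j=\lceil\kappa/\lfloor\kappa/e_j\rfloor\rceil$, and set
$$h=\sum_{j=1}^r(z_j-e_j),\qquad\sigma=2h+4\nu+1,\qquad w=6\sigma.$$
If $r=0$, then $w\le72D+6$. If $r=1$, then $D^2\le\alpha\le2\lambda$ and $h\le2\alpha/L+1$, which gives $w\le\alpha/10$. If $r>1$, then $e_j\ge\lambda/2$ for all $j\ge1$, and $h\le r\theta k+4\lambda/L+1$, which gives $w\le\lambda/20$. Thus in all cases
\begin{equation}\label{w}
w\le\lambda,\qquad\text{and}\qquad w\le e_j/10\ \text{ for }1\le j\le r.
\end{equation}

By~\eqref{leafcount} and~\eqref{w}, we can choose a set $\Lambda$ of $h$ leaves in $A$. Take the root, the parents of the large vertices and the parents of the vertices in $\Lambda$, and let $T_0$ be the subtree formed by these at most $h+\nu+1$ vertices and their ancestors. Call these at most $h+\nu+1$ vertices \emph{special}, and also call special every vertex of $T_0$ whose parent is large. The tree $T_0$ has at most $h+\nu+1$ childless vertices, so there are at most $h+2\nu$ vertices of the second kind.

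Let $s_j$ be the number of edges between $U_j$ and the special vertices. Then $s_j\ge|U_j|$. Moreover, both $\sum_js_j$ and the number of special vertices are at most $\sigma$.

\paragraph{Labelling the tree.}
Given labels $g(v)$ for $v\in B$ and positions $f(u)$ for the large vertices $u$, the \emph{colour} of an edge $uv$ with $u\in U_j$ is $g(v)-f(u)$. It is taken modulo $k$ if $j=0$, and modulo $\kappa$ otherwise.

\begin{claim}\label{labels}
There are injections $g$ from $B$ to $[0,k)$ and $f$ from the set of large vertices to $[0,w)$ such that
\begin{enumerate}[(A)]
\item for each small $u$, with degree $d$ and parent $p$, there is a $j\in[0,L)$ such that the labels of $N(u)$ are congruent modulo $d^{j+1}$ to the numbers $g(p)+ld^j$ with $l\in[0,d)$;
\item the edges at $U_0$ have distinct colours from $[0,e_0+w)$, and for $j\ge1$, the edges at $U_j$ have each colour from $[0,e_j)$ exactly once; and
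\item $0<g(v)-f(u)<w$ whenever $v$ is special and $u$ is large.
\end{enumerate}
\end{claim}

\begin{proof}
For $1\le j\le r$ let $o_j=(\lceil(e_0+2w)/\kappa\rceil+j-1)\kappa$. We reserve the intervals $[0,e_0+2w)$ and $[o_j,o_j+e_j+w)$. By~\eqref{r} and~\eqref{w} they lie in $[0,k)$, and they leave at least $k-e_0-\alpha-3k/L$ labels unreserved. The unreserved labels are for the non-special children of small vertices. At first, these children only receive a residue modulo $N$, which is all that matters for~(A).

\emph{Step 1.} Split an initial part of $[0,2\sigma)$ into consecutive intervals $P_0,\dots,P_r$ with $|P_j|=2s_j$. Give the root the label $2\sigma$. We go in breadth-first order through the vertices $u\in A^\circ$ that are large or lie in $T_0$. When we reach $u$, its parent $p$ has a residue, and if $u$ is large then $p$ has a label. Let $d=d(u)$.

If $u\in U_j$, choose an unused $f(u)\in P_j$ such that the colour of $up$ is new among the edges at $U_j$. Then give the special children of $u$ unused labels from $[2\sigma,4\sigma)$, again creating only new colours. In the first choice fewer than $2s_j$ values are excluded, and in the others fewer than $2\sigma$.

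If $u$ is small and has $c\ge1$ special children, take the next $c+1\le d$ integers from $[4\sigma,6\sigma)$. Use $c$ of them that are not congruent to $g(p)$ modulo $d$ as labels for these children. Assign the remaining residues modulo $d$ to the other children, and lift them uniformly at random to residues modulo $N$. This gives (A) with $j=0$.

If $u$ is small and has no special child, choose $j\in[0,L)$ at random, with probability proportional to $d^{-j}$. Give the $l$th child of $u$ a uniformly random residue modulo $N$ among those congruent to $g(p)+ld^j$ modulo $d^{j+1}$.

Now all special vertices are labelled, and (C) holds.

\emph{Step 2.} For each $j$, list the edges $uv$ with $u\in U_j$ and $v$ not special, in non-decreasing order of $f(u)$. If $j=0$, assign them the colours $c=w,w+1,\dots$, and set $g(v)=c+f(u)$. If $j\ge1$, assign them the unused colours $c\in[0,e_j)$ in increasing order, and set $g(v)=o_j+c+f(u)$. By~(C) and~\eqref{w}, this gives (B). The new labels are reserved and at least $w$. They increase strictly along each list, and also from one list to the next, so they are distinct.

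\emph{Step 3.} Treat the remaining small vertices in breadth-first order, by the rule for small vertices without special children.

It remains to turn residues into labels. Fix a residue $x$ modulo $N$, and condition on all choices made before a small vertex $u$ of degree $d$ is treated. At most one non-special child of $u$ receives $x$. If $u$ has a special child, this happens with probability at most $d/N$. Otherwise only one value of $j$ can lead to $x$, and the probability is at most
$$\frac{d^{-j}(1-1/d)}{1-d^{-L}}\cdot\frac{d^{j+1}}N\ \le\ \frac{d-1}{(1-2^{-L})N}.$$
By~\eqref{deg}, these bounds sum to at most
$$\frac1N\Big(\frac{b-e_0-\alpha+\nu}{1-2^{-L}}+\sigma\Big)\ \le\ \frac{k-e_0-\alpha-\delta k/2}N.$$
On the other hand, at least $(k-e_0-\alpha-3k/L)/N-(r+2)$ unreserved labels have residue $x$. So by Azuma's inequality, with positive probability there are enough unreserved labels for every $x$.
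\end{proof}

\paragraph{Building the zones.}
For $i\in\Z_k$ and $v\in B$ set $\varphi_i(v)=g(v)+i$. Every $y\in Y$ is the image of each $v\in B$ in exactly one copy.

Let $u$ be small, with $d$, $p$ and $j$ as in (A). Classify the copies $i$ by the digit of $d^j$ in the base-$d$ expansion of $i$. If $y=g(v)+i$ with $v\in N(u)$, then this digit of $i$ and the same digit of $y-g(p)$ determine $v$, and hence $i$. So $u$ has a zone of $d(u)$ vertices.

Next let $j\ge1$. Apply Lemma~\ref{circle} to $\Z_\kappa$ with $e=e_j$, and let $Z_j$ be a set of $z_j$ new vertices, one for each class. In copy $i$, map $u\in U_j$ to the class of $f(u)+i$. As $w\le e_j$, each copy is injective on $U_j$. Suppose that in copy $i$ the edge $uv$ joins a given class to $y$. Then $y-c$ lies in that class, where $c\in[0,e_j)$ is the colour of $uv$. This determines $c$, and therefore $uv$ and $i$. So no edge is used twice. Moreover, the used edges from $y$ to $Z_j$ go precisely to the $e_j$ classes of the elements $y-c$ with $c\in[0,e_j)$.

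Now let $v$ be special. By (C) and~\eqref{w}, each vertex of $Z_j$ that is used by copy $i$ is joined to $\varphi_i(v)$ by a used edge. Hence Lemma~\ref{leaves}~(ii) lets us place $z_j-e_j$ leaves from $\Lambda$ in $Z_j$. Doing this for all $j\ge1$ places all of $\Lambda$.

If $U_0\ne\emptyset$, we place $U_0$ in the same way, applying Lemma~\ref{circle} to $\Z_k$ with $e=e_0+w$. This takes a set $Z_0$ of $z_0\le2(e_0+w)$ vertices. Each $y$ has $e_0$ used edges to $Z_0$. So Lemma~\ref{leaves}~(ii) allows us to add any set of at most $z_0-e_0-|U_0|$ leaves, and we add as many as we can. By~\eqref{leafcount}, at least $e_0+\alpha-w$ leaves of $A$ lie outside $\Lambda$. Thus $z_0$ exceeds the total degree of the vertices placed in $Z_0$ by at most $\max\{|U_0|,3w-\alpha\}$, which is $O(D)$.

Finally, each remaining leaf of $A$ gets one new vertex. Apart from $Z_0$, every part of $X$ has exactly as many vertices as the total degree of the vertices of $T$ placed in it. So $|X|\le n-1+O(D)$, which proves Lemma~\ref{small}.

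\section{The proof of Lemma~\ref{few}}

Set $q=\lfloor k/10^4\rfloor$, $\omega=16q$ and $\Gamma=4\omega$. By symmetry, we may assume that $|A^\circ|\le q$, and so $\ell\ge0.999k$. We call $\ell(v)$ the \emph{weight} of $v\in B$. Let $G$ consist of $q$ heaviest vertices of $B$, and root $T$ at a heaviest vertex $v_0\in G$.

\paragraph{Choosing a subtree.}
Let $B_0\subseteq B$ consist of $G$, the parents of the vertices of $A^\circ$, and one child $c(u)$ of each $u\in A^\circ$. Then $|B_0|\le3q$, and all children of vertices in $B\setminus B_0$ are leaves. Let $S$ consist of $k-\Gamma$ heaviest vertices of $B\setminus B_0$. For each $u\in A^\circ$ with an odd number of children outside $B_0\cup S$, take one such child. These children and $A^\circ\cup B_0$ form a subtree $T_0$, which has at most $4q$ vertices in $B$ and fewer than $5q$ edges.

\begin{claim}\label{block}
There is a subtree $T_1$ with $k$ edges, consisting of $T_0$, $S$ and at most $\Gamma$ leaves from $A$, and there are injections $f:A\cap V(T_1)\to\Z_k$ and $g:B\cap V(T_1)\to\Z_k$, such that the colours $g(v)-f(u)$ of the edges $uv$ of $T_1$ are distinct.
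\end{claim}

\begin{proof}
We first label $T_0$ from the root down, with distinct positions $f(u)\in[0,\omega)$, distinct labels $g(v)\in[\omega,4\omega)$ and distinct colours. Fewer than $\omega$ values are excluded in each step. So this can be done greedily, even if each label has to come from a prescribed interval of length $\omega$. Below we will refine this step in two cases. All colours used so far lie in $[0,\Gamma)$.

Next, list $S$ in non-decreasing order of the positions of the parents, and label it so that the edges to the parents get the colours $\Gamma,\dots,k-1$, in this order. The labels are distinct integers from $[4\omega,k+\omega)$, so $g$ is still injective modulo $k$.

To each missing colour $c\in[0,\Gamma)$ we now assign a leaf with an already labelled parent $v$, and give this leaf the position $g(v)-c$. We have to ensure that all positions are distinct. Observe that if increasing colours are assigned to leaves whose parents have non-increasing labels, then the positions decrease strictly. We call such an assignment \emph{monotone}.

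\emph{Case 1: $\ell(v_0)\ge\Gamma$.} We take $g(v_0)=2\omega$ and use only leaves at $v_0$. This works provided that $2\omega-f(u)$ is a colour of $T_0$ for each $u\in A^\circ$, which is automatic for the children of $v_0$.

To achieve it for the other vertices, let $u_1,u_2,\dots$ be the breadth-first order of $A^\circ$. After choosing $f(u_j)$, we label the children of $u_j$ in $T_0$ greedily, except that we postpone $c(u_j)$ if $u_{j+1}$ exists and is not a child of $v_0$. In that case we set
$$f(u_{j+1})=x\qquad\text{and}\qquad g(c(u_j))=2\omega+f(u_j)-x$$
for some $x\in[0,\omega)$. Then the edge $u_jc(u_j)$ has colour $2\omega-x$, as required. The edge from $u_{j+1}$ to its parent has a different colour, since this parent is not $v_0$. The new position, the new label and the two new colours are injective functions of $x$, also if the parent of $u_{j+1}$ is $c(u_j)$. So at most $q+4q+10q<\omega$ values of $x$ are excluded.

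\emph{Case 2: $\ell(v_0)<\Gamma$ and $\ell(G)\ge3\Gamma$.} Partition $G$ into sets $G_1$ and $G_2$, each of weight at least $\Gamma$. Take the labels of $G_1$ from $[\omega,2\omega)$, and those of $G_2$ from $[3\omega,4\omega)$. Assign the missing colours below $2\omega$ monotonically to leaves at $G_2$, and the others monotonically to leaves at $G_1$. The new positions lie in $[\omega,4\omega)$ and in $[-3\omega,0)$, respectively.

\emph{Case 3: $\ell(G)<3\Gamma$.} Any $q$ vertices of $B$ have total weight less than $3\Gamma$. So $\ell(S)\ge\min\{\ell-9\Gamma,|S|\}\ge0.9k$. At most $2\omega=32q$ vertices of $S$ have labels outside $[5\omega,k)$. The others have total weight at least $0.9k-96\Gamma\ge\Gamma$, and we assign the missing colours monotonically to their leaves. The new positions lie in $[\omega,k)$.
\end{proof}

Let $X_0$ and $Y_0$ be two copies of $\Z_k$. Setting $\varphi_i(u)=f(u)+i$ and $\varphi_i(v)=g(v)+i$ gives a $k$-packing of $T_1$ on $X_0\cup Y_0$ in which all vertices are spread.

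\paragraph{Adding the rest of $B$.}
By the choice of $T_0$, the set $B\setminus V(T_1)$ splits into pairs of siblings $v_s,v_s'$. We name them so that $w_s:=\ell(v_s)\ge\ell(v'_s)$ and $w_1\ge w_2\ge\dots$, and we put $w_s=0$ if there is no $s$th pair. Let $\ell_0$ be the number of leaves in $A\setminus V(T_1)$. Every vertex of $S$ has weight at least $w_1$, so
\begin{equation}\label{l0}
\ell_0\ \ge\ \sum_sw_s+\max\{0,(k-\Gamma)w_1-\Gamma\}.
\end{equation}
Let $j\ge0$ be minimal with
\begin{equation}\label{j}
kw_{j+1}\le\ell_0-j.
\end{equation}
By~\eqref{l0}, $j$ is at most the number of positive $w_s$. Also, $j<5\Gamma$. Otherwise, taking $s=3\Gamma$, we would get
$$\ell_0-s\ \ge\ (k-\Gamma+s)w_s+2\Gamma-\Gamma-s\ =\ (k+2\Gamma)w_s-2\Gamma\ \ge\ kw_s,$$
contrary to the minimality of $j$.

For each $s\le j$, take a leaf $u'$ at $v_s$, give it an unused position $f(u')\in\Z_k$, and set $\varphi_i(u')=f(u')+i$. There is room for this, as $q+6\Gamma<k$. Let $u$ be the parent of $v_s$. Each of the $k$ sets $\{\varphi_i(u),\varphi_i(u')\}$ meets at most two of the others. Since graphs of maximum degree two have equitable $3$-colourings, we can place $v_s$ on three new vertices of $Y$, using each of them in at least $\lfloor k/3\rfloor$ copies.

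Every vertex of $X_0$ now has exactly one unused edge to these three vertices. We map $v_s'$, in copy $i$, to the end of the unused edge at $\varphi_i(u)$. Each of the three vertices has degree $k$ into $X_0$, and so it is an image of $v_s$ or $v_s'$ at most $k-\lfloor k/3\rfloor$ times.

For $s>j$, we place each of $v_s$ and $v'_s$ on one new vertex.

\paragraph{Adding the leaves.}
In each copy, $\ell_0-j$ leaves remain to be placed. No load exceeds this number. For the vertices of $Y_0$ this holds because $T_1$ is spread, and for the pairs with $s>j$ it follows from~\eqref{j}. For the pairs with $s\le j$, the load is at most
$$(k-\lfloor k/3\rfloor)w_1\ \le\ (k-7\Gamma)w_1\ \le\ \ell_0-j.$$
So Lemma~\ref{leaves}~(i) completes the packing with $\ell_0-j$ new vertices. We used $2k$ host vertices for the $k+1$ vertices of $T_1$, and $n-k-1$ host vertices for the other $n-k-1$ vertices of $T$. This proves Lemma~\ref{few}.

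\section{The proof of Lemma~\ref{many}}

\paragraph{Setting up the constants.}
Let $K=10^{10}$ and $R=31K^3$, choose
$$\frac1k\ll\eta\ll\rho_1\ll\xi_1\ll\rho_2\ll\xi_2\ll\dots\ll\rho_R\ll\xi_R\ll\frac1K,$$
and set $\delta=\rho_1$. For each $s\le R$, use the prime number theorem to find a prime $t_s$ with $\rho_sk\le t_s-\max\{b,k\}\le2\rho_sk$. The intervals $[t_s,(1+\xi_s)t_s)$ are disjoint.

Consider the numbers $j(d(u)+1)$ with $u\in A^\circ$ and $1\le j\le5K$. By~\eqref{deg}, at most $30K^3$ of them are at least $k$. So there is an $s$ such that, writing $t,\rho,\xi$ for $t_s,\rho_s,\xi_s$,
\begin{equation}\label{gap}
\text{none of these numbers lies in }[t,(1+\xi)t).
\end{equation}
Put $\pi=k/t$, and note that $1/(2K)\le\pi\le1-\rho/2$. We will take $Y=\Z_t$, index the copies by a set $I\subseteq\Z_t$ of size $k$, and let $\varphi_i(v)=g(v)+i$ for an injection $g:B\to\Z_t$. Our aim is a packing with
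\begin{equation}\label{aim}
|X|\ \le\ a+\pi b-\pi(1-\pi)\frac{\xi k}{10^6}+O(K\eta k).
\end{equation}
This suffices, because
$$\pi b+t=b+k+(1-\pi)(t-b)\le b+k+3(1-\pi)\rho k$$
and $\eta\ll\rho\ll\xi$.

\paragraph{Labelling the tree.}
Let $D=\lceil K/\eta\rceil$. Call $u\in A^\circ$ \emph{small} if $d(u)\le D$, and \emph{large} otherwise. There are $\nu\le\eta k$ large vertices. Reserve disjoint arcs of $\Z_t$, one of $d(u)+1$ elements for each large $u$. We label $B$ in breadth-first order, starting with an unreserved label for the root.

Let $u$ be large, with degree $d$ and parent $p$, and let $j=\lfloor t/(d+1)\rfloor$. At most two elements of the arc of $u$ have the form $g(p)+l(d+1)$ with $|l|<j$. We label the children of $u$ with $d-1$ other elements of this arc. Then two copies whose indices differ by $l(d+1)$, with $0<|l|<j$, do not conflict at $u$. As $t$ is prime, $\Z_t$ splits into $\lceil t/j\rceil$ progressions with difference $d+1$ and at most $j$ terms. So, whatever $I$ is, $u$ has a zone of size $z_u=\min\{k,\lceil t/j\rceil\}$. We have
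\begin{equation}\label{zu}
z_u\le(1+\pi-\xi/2)d+3.
\end{equation}
Indeed, if $j\ge2/\pi$, then $t/j\le(1+\pi/2)(d+1)$. Otherwise $(j+1)(d+1)\ge(1+\xi)t$ by~\eqref{gap}, and we use that $\min\{\pi,1/j\}\le(1+\pi)/(j+1)$.

The children of small vertices get unreserved labels, of which at least $\rho k/2$ are unused at any time. Writing $S_u=g(N(u))$, we choose them so that
\begin{equation}\label{diff}
\text{each non-zero $x\in\Z_t$ lies in $S_u-S_u$ for at most $\sqrt k+1$ small $u$.}
\end{equation}
At most $(D+1)^2b/\sqrt k$ differences can occur for $\sqrt k$ or more small vertices. So~\eqref{diff} excludes only $o(k)$ values whenever an element is added to a set $S_u$.

\paragraph{Choosing companions.}
Call $v\in B$ \emph{heavy} if it has at least $k^{0.9}$ small children, and in that case let $H_v$ be the set of these children. There are at most $Kk^{0.1}$ heavy vertices. Let $H_0$ be the set of small vertices whose parent is not heavy. We write $b_v$, $b_0$ and $b_*$ for the total number of children of the vertices in $H_v$, of the vertices in $H_0$, and of the large vertices, respectively.

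If $|H_0|\ge k/10^5$, then $H_0$ will provide the saving in~\eqref{aim}, and we set $h=0$. Otherwise, set $h=\lfloor\xi k/10^6\rfloor$. In this case the sets $H_v$ contain at least $k/10^5$ vertices in total. Also, at least $k/10^5$ vertices of $B$ are adjacent to a leaf, since a non-leaf of $B$ that is not adjacent to a leaf is heavy, or has a large child, or has a child in $H_0$.

Choose $h$ vertices from the sets $H_v$. For each chosen $u\in H_v$, fix a child $c_u$, and choose a leaf of $A$, the \emph{companion} of $u$. We require that the parents $p_u$ of the companions are distinct, that
$$g_u:=g(c_u)-g(v)+g(p_u)\notin S_u,$$
and that~\eqref{diff} remains true when $g_u$ is added to $S_u$. The last two requirements exclude only $o(k)$ candidates for $p_u$, so this is possible. In both cases,
\begin{equation}\label{h}
h\le\xi\ell/2\qquad\text{and}\qquad|H_0|+h\ge\lfloor\xi k/10^6\rfloor.
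\end{equation}

\paragraph{Choosing the copies.}
Say that $y\in Y$ \emph{hosts} $v\in B$ if $y-g(v)\in I$.

\begin{claim}\label{random}
There is a set $I\subseteq\Z_t$ of size $k$ such that for all $y,i'\in\Z_t$,
\begin{enumerate}[(A)]
\item $y$ hosts at most $\pi b_*+k^{0.8}$ children of large vertices, and for each heavy $v$, at most $\pi b_v+k^{0.8}$ children of vertices in $H_v$;
\item at most $\pi(|H_0|+b_0)+\eta k$ edges join $H_0$ to vertices hosted by $y$;
\item at least $\pi(1-\pi)h-\eta k$ of the $h$ chosen vertices $u$ satisfy
$$i'-g(c_u)+g(v)\in I\qquad\text{and}\qquad i'+g(p_u)-g(v)\notin I,$$
where $v$ is the parent of $u$; and
\item at least $(1-\pi)h-\eta k$ of the vertices $p_u$ are not hosted by $y$.
\end{enumerate}
\end{claim}

\begin{proof}
Put each element of $\Z_t$ into $I$ independently with probability $\pi$. In each statement, the main term is the expectation. For (C), note that the two displayed elements are distinct, as $g_u\ne g(v)$. The sum of the squares of the effects of the individual choices is $O(k)$ in (A) and (D), $O(k^{1.9})$ in (B), and $O(k^{1.2})$ in (C). So by McDiarmid's inequality, (A)--(D) hold for all $y$ and $i'$ with probability $1-o(1/t)$. Since $k$ is the most likely size of $I$, we have $|I|=k$ with probability at least $1/(t+1)$.
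\end{proof}

\paragraph{Placing the large vertices.}
Give each large vertex its zone, let $Z$ be the union of these zones, and let $e=b_*+\nu$ be the total degree of the large vertices. By~\eqref{zu}, \eqref{leafcount} and~\eqref{h},
$$|Z|-\pi e-5\eta k\ \le\ (1-\xi/2)e-2\eta k\ \le\ (1-\xi/2)\ell\ \le\ \ell-h.$$
Each copy uses $\nu$ vertices of $Z$, and by (A), each $y$ has at most $\pi e+2\eta k$ used edges to $Z$. So Lemma~\ref{leaves}~(ii) lets us place in $Z$ a set of
$$\ell_*:=\max\{0,\lceil|Z|-\pi e-5\eta k\rceil\}$$
leaves, none of which is a companion. Then
\begin{equation}\label{cost1}
|Z|\le\nu+\ell_*+\pi b_*+5\eta k.
\end{equation}

\paragraph{Placing the small vertices.}
Consider the hypergraph on the disjoint union of $I$ and $Y$ that has an edge $\{i\}\cup\varphi_i(N(u))$ for each $i\in I$ and $u\in H_0$. For any matching of this hypergraph, the corresponding pairs $(i,u)$ can share one new vertex of $X$. By~\eqref{diff} and the definition of $H_0$, all codegrees are $o(k)$. So by (B) and Theorem~\ref{PS}, the number of vertices we need for $H_0$ is at most
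\begin{align}\label{cost2}
&\max\{|H_0|,\pi(|H_0|+b_0)\}+O(K\eta k)\notag\\
&\qquad\le\ |H_0|+\pi b_0-\pi(1-\pi)|H_0|+O(K\eta k),
\end{align}
where we used that $b_0\ge|H_0|$.

Now let $v$ be heavy. We define a hypergraph on $Y$, with an edge $\varphi_i(N(u))$ for each $i\in I$ and $u\in H_v$. Suppose $u$ has a companion, and put $i'=i+g(c_u)-g(v)$. If $i'\in I$, and $i+g_u=\varphi_{i'}(p_u)$ does not host $v$, then we add $i+g_u$ to this edge. The edge then stands both for $u$ in copy $i$ and for its companion in copy $i'\ne i$.

An edge that stands for a vertex in some copy contains the image of $v$ in that copy. For companions this holds because $\varphi_{i'}(v)=\varphi_i(c_u)$. Hence a matching involves each copy at most once, and again everything it stands for can share one new vertex of $X$.

A vertex $y$ lies in at most $|H_v|$ edges as an image of $v$, and in at most $|H_v|$ edges as an added element. These two possibilities exclude each other. So by (A), all degrees are at most $|H_v|+\pi b_v+k^{0.8}$. By~\eqref{diff}, all codegrees are at most $(D+1)(\sqrt k+1)=o(|H_v|)$. Applying Theorem~\ref{PS} for each heavy $v$, we use in total at most
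\begin{equation}\label{cost3}
\sum_{v\text{ heavy}}(|H_v|+\pi b_v)+O(K\eta k)
\end{equation}
new vertices.

\paragraph{Placing the remaining leaves.}
Let $h'=\max\{0,\lceil\pi(1-\pi)h-\eta k\rceil\}$. By (C), at least $h'$ companions have been placed in each copy. So each copy lacks at most $\ell-\ell_*-h'$ leaves. By (D), and since $B$ is spread, no load exceeds this number. Lemma~\ref{leaves}~(i) therefore completes the packing with $\ell-\ell_*-h'$ new vertices. Adding~\eqref{cost1}, \eqref{cost2} and~\eqref{cost3}, and using~\eqref{h}, we obtain~\eqref{aim}. This proves Lemma~\ref{many}.

\section{The proof of Lemma~\ref{large}}

For a rooted tree and $j\in\Z_4$, let the \emph{track} $V_j$ consist of the vertices whose depth is congruent to $j$ modulo $4$, in breadth-first order. Layouts of this kind are familiar from graph drawing~\cite{DMW,FLW}. Their useful property is that no two edges \emph{cross}: if $uv$ and $u'v'$ are edges, and $u$ precedes $u'$ in one track, then $v'$ does not precede $v$ in another.

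We prove three claims, which together cover all trees.

\begin{claim}\label{narrow}
A tree with at most $\lambda$ leaves and with $n'\ge8k+20\lambda$ vertices has a $k$-packing of order $n'$ in which all vertices are spread.
\end{claim}

\begin{proof}
Root the tree, and partition it into at most $\lambda$ downward paths. We see that each level has at most $\lambda$ vertices. Also, any initial segment of the breadth-first order meets the four tracks in sets whose sizes differ by at most $\lambda$. So $r_j:=|V_j|\ge2k+4\lambda$. Moreover, if $f(v)$ denotes the number of vertices preceding $v$ in its track, then $|f(u)-f(v)|\le2\lambda$ for each edge $uv$.

We place $V_j$ on its own copy of $\Z_{r_j}$, setting $\varphi_i(v)=f(v)+(-1)^ji$ for $i\in[0,k)$. Suppose that $uv$ in copy $i$ and $u'v'$ in copy $i-\Delta$ have the same image, where $0<\Delta<k$. Say $u,u'\in V_j$ and $v,v'\in V_l$, with $j$ even. Then
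$$f(u')-f(u)\in\{\Delta,\Delta-r_j\}\qquad\text{and}\qquad f(v')-f(v)\in\{-\Delta,r_l-\Delta\}.$$
If these two differences have opposite signs, then the edges cross. If they have the same sign, then they differ by more than $4\lambda$. Both are impossible.
\end{proof}

Call a vertex a \emph{support} if it is adjacent to a leaf.

\begin{claim}\label{supports}
If one class of $T$ contains at least $500k$ supports, then $T$ has a $k$-packing of order $n+k-1$.
\end{claim}

\begin{proof}
We may assume that this class is $B=V_0\cup V_2$. We can find at least $b/k-2$ disjoint \emph{blocks}, each consisting of $k$ consecutive vertices of $V_0$ or of $V_2$. By~\eqref{deg}, there are two blocks $W_1$ and $W_2$ such that for each of them, the children in $A^\circ$ have total degree at most $3k$. Let $W=W_1\cup W_2$. Label $B$ with $Y=\Z_b$ in the cyclic order $V_0\setminus W$, $W_1$, $V_2\setminus W$, $W_2$, and set $\varphi_i(v)=g(v)-i$ for $i\in[0,k)$.

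Let $V$ be one of $V_0\setminus W$ and $V_2\setminus W$ that contains at least $249k$ supports. Choose $v^*\in V$ with at least $100k$ supports of $V$ on either side. The parent $u^*$ of $v^*$ gets a zone of $k$ vertices. Any other vertex of $A^\circ$ is called \emph{left} if it has no neighbour in $V$ after $v^*$, and \emph{right} otherwise. A right vertex has no neighbour in $V$ before $v^*$.

Each $u\in A^\circ\setminus\{u^*\}$ with a neighbour in $W$ gets a zone as well. The labels of $N(u)$ form at most four arcs, so by~\eqref{arcs}, $\min\{k,8d(u)\}$ vertices suffice. All but at most two of the parents of vertices in a block have all their children in that block, and so these have total degree at most $2k$. Hence these zones have at most $2(24k+16k+2k)=84k$ vertices altogether.

Split the rest of $A^\circ$ into at most four sets, according to the track and to being left or right. We place each such set $P$ on $|P|+k-1$ new vertices $x_1,x_2,\dots$, by mapping the $j$th vertex of $P$ to $x_{j+i}$ in copy $i$. Suppose that $uv$ in copy $i$ and $u'v'$ in copy $i-\Delta$ have the same image, where $u,u'\in P$ and $0<\Delta<k$. Then $u$ precedes $u'$, and $g(v')=g(v)-\Delta$. As $v,v'\notin W$ and $|W_1|=|W_2|=k$, the vertex $v'$ precedes $v$ in the same track. This is a crossing, and so no edge is used twice.

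Outside the zone of $u^*$, each copy misses the same number $H\le88k$ of vertices of $X$. We fill these greedily with leaves. Suppose copy $i$ misses $x$. The non-leaves placed on $x$ are all left or all right, say left. The vertices of $V$ after $v^*$ form an arc containing no neighbour of a left vertex. If $v$ is a support in this arc, and not among its first $k$ or last $k$ vertices, then no non-leaf uses the edge $x\varphi_i(v)$.

There are at least $98k$ such supports $v$. Fewer than $k$ of the edges $x\varphi_i(v)$ have been used for leaves, and fewer than $88k$ supports have had a leaf placed in copy $i$. So some leaf can be mapped to $x$ in copy $i$.

Now each copy lacks $\ell-H$ leaves. Each $y\in Y$ is an image of only $k$ vertices of $B$, once each, so its load is at most $\ell-499k$. By Lemma~\ref{leaves}~(i), we finish with
$$|X|=|A^\circ|+H+(k-1)+(\ell-H)=a+k-1.\qedhere$$
\end{proof}

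Set $C_1=21000$.

\begin{claim}\label{leafy}
If $a,b\ge10^{10}k$ and $T$ has at most $C_1k$ non-leaves, then $T$ has a $k$-packing of order at most $n+k-1$.
\end{claim}

\begin{proof}
Delete a set $\Lambda$ of leaves from $B$ so that the remaining set $B^*$ has exactly $C_1k$ vertices, and root $T$ in $B^*$. For $u\in A^\circ$, let $d^*(u)$ and $\lambda(u)$ be its numbers of neighbours in $B^*$ and in $\Lambda$, and set
$$\zeta(u)=4d^*(u)+\lfloor2k\lambda(u)/|\Lambda|\rfloor.$$
We write $\zeta(U)=\sum_{u\in U}\zeta(u)$. Since $\sum_{u\in A^\circ}d^*(u)=|A^\circ|+|B^*|-1$, we have $\zeta(A^\circ)\le9C_1k$.

Let $R$ consist of $k$ vertices $v\in B^*$ with the largest $\ell(v)$. Then $\ell(R)\ge\ell/C_1\ge18C_1k$. Take an inclusion-maximal set $U\subseteq A^\circ$ with $\ell(N(U)\cap R)\le\zeta(U)$, and let $B_0=R\setminus N(U)$ and $B_1=B^*\setminus B_0$. Then $\ell(B_0)\ge9C_1k$. By the maximality of $U$, every $U'\subseteq A^\circ\setminus U$ satisfies $\ell(N(U')\cap B_0)\ge\zeta(U')$. So by Hall's theorem, each $u\in A^\circ$ with $d_0(u):=|N(u)\cap B_0|\ge1$ can be given its own set of $\zeta(u)$ leaves, all with parents in $N(u)\cap B_0$.

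Label $B_0$ in breadth-first order with consecutive elements of $\Z_k$. Label $B_1$ in the same way with a disjoint copy of $\Z_{|B_1|}$, noting that $|B_1|\ge k$. In copy $i\in[0,k)$, add $i$ to all labels. By~\eqref{arcs} with $c=2$, the copies can be partitioned into $4d^*(u)$ classes without conflicts at $u$. If $\lambda(u)>0$, we split these further, into classes of at most $|\Lambda|/\lambda(u)$ copies. This creates at most $2k\lambda(u)/|\Lambda|$ additional classes. So $u$ has a zone of $\zeta(u)$ vertices.

We place $\zeta(u)-\max\{d_0(u),1\}$ leaves in this zone, using Lemma~\ref{leaves}~(ii). If $d_0(u)\ge1$, we take them from the set given to $u$. This is possible because for $v\in N(u)\cap B_0$, exactly $d_0(u)$ edges from $\varphi_i(v)$ to the zone are used, and one of them ends in $\varphi_i(u)$. If $d_0(u)=0$, then no edge from the zone to $\Z_k$ is used, and any of the other leaves at $B_0$ will do. There are enough of them, as $\ell(B_0)\ge\zeta(A^\circ)$.

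Each remaining leaf of $A$ gets one new vertex. As $T$ has no cycles,
$$|X|=a+\sum_{u\in A^\circ}\max\{d_0(u)-1,0\}\le a+|B_0|-1.$$
Finally, we add $\Lambda$ on $|\Lambda|$ new vertices of $Y$, by Lemma~\ref{leaves}~(i). Our splitting of the classes ensures that all loads are at most $|\Lambda|$. So $|Y|=k+b-|B_0|$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{large}]
By Claims~\ref{supports} and~\ref{leafy}, we may assume that $T$ has fewer than $1000k$ supports and more than $C_1k$ non-leaves. The non-leaves form a tree $T'$, each leaf of which is a support of $T$. So Claim~\ref{narrow}, with $\lambda=1000k$, gives a $k$-packing of $T'$ of order $|V(T')|$ in which all vertices are spread. Adding one new vertex for each leaf of $T$, we obtain a $k$-packing of $T$ of order $n$.
\end{proof}

\end{document}
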